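\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Ruin probability with Parisian delay for an arbitrary L\'evy risk process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract.} We study the probability that a L\'evy process stays below zero for longer than a fixed time $\zeta>0$, with no restriction on its jumps. For every process, initial capital, delay and time horizon, we show that it lies between $1/96$ and $1$ times a classical ruin probability, in which the capital is increased by an independent copy of the supremum over $[0,\zeta]$. The number $96$ cannot be replaced by one smaller than $4$. We also give an exact representation by a geometrically convergent series, which sums to the known formula in the spectrally negative case. We deduce Cram\'er-type and convolution-equivalent asymptotics and end with examples.
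\end{quote}

\section{Introduction}

The classical model for the surplus of an insurer is the Cram\'er--Lundberg process, a linear premium income minus a compound Poisson sum of claims. It is often replaced by a spectrally negative L\'evy process. Random premiums and investment gains produce upward jumps as well, so here $X=\{X_t\}_{t\ge0}$ is an arbitrary real L\'evy process. We write $\P_x$ for its law when $X_0=x$, and $\P=\P_0$.

Ruin in the Parisian sense is declared once the surplus has been negative, without interruption, for longer than a given delay $\zeta>0$. As in \cite{LCP}, put
\[
\tau^\zeta=\inf\{t>0:t-\varsigma_t>\zeta\},\qquad \varsigma_t=\sup\{s\le t:X_s\ge0\},\qquad\sup\emptyset=0.
\]
We denote the Parisian and the classical ruin probabilities by
\[
\Psi(x)=\P_x(\tau^\zeta<\infty),\qquad \psi(x)=\P_x\big(\inf_{t\ge0}X_t<0\big),\qquad x\in\R.
\]

Dassios and Wu \cite{DW} computed $\Psi$ for Brownian motion with drift and for exponential claims. Czarna and Palmowski \cite{CP} represented $\Psi$ for all spectrally negative processes and found its asymptotics. Loeffen, Czarna and Palmowski \cite{LCP} then showed that for such processes, if $\E X_1>0$,
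\begin{equation}\label{lcp}
\Psi(x)=\E\,\psi(x+Z),\qquad \P(Z\in dz)=\frac{z^+\,\P(X_\zeta\in dz)}{\E X_\zeta^+},\qquad x\in\R.
\end{equation}
Later work treats penalty functions \cite{LPS}, deficit-dependent delays \cite{NB}, regime switching \cite{Pal}, the longest negative excursion \cite{LP} and the dual model \cite{YSL}. In all these papers the jumps have one sign. For jumps of both signs there are transform formulas for special jump laws \cite{AKZ} and Markov chain approximations \cite{ZL}. There are also general identities for Poisson observation \cite{AI}, which corresponds to exponential delays. We know of no formula or uniform estimate for a fixed delay and a general L\'evy process.

Formula (\ref{lcp}) does not extend as it stands: in Section \ref{sec:counter} we give a process for which no random variable $Z$ works. Our main result, Theorem \ref{T1}, says that it does extend up to an absolute factor. For every L\'evy process,
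\[
\tfrac1{96}\,\E\,\psi(x+\ov X_\zeta)\le\Psi(x)\le\E\,\psi(x+\ov X_\zeta),\qquad \ov X_\zeta=\sup_{t\le\zeta}X_t,
\]
and an analogous statement holds on every finite horizon. The right-hand side is the probability of cumulative Parisian ruin in the sense of \cite{GR}, so the content is the lower bound. Both sides may be exponentially small in $\zeta$, and the delay is the same on both. The best constant lies in $[4,96]$. We conjecture that it is $4$, but we have not proved this. Theorem \ref{T2} complements the estimate with an exact representation of $\Psi$, which removes the assumption on the jumps from the main theorems of \cite{CP,LCP}.

Section \ref{sec:prel} fixes the notation, and Section \ref{sec:main} contains the two main theorems. The combinatorial inequality behind Theorem \ref{T1} is proved in Section \ref{sec:rw}. Section \ref{sec:asy} deals with large reserves, and Section \ref{sec:ex} with examples.

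\section{Preliminaries}\label{sec:prel}

Let $\un X_t=\inf_{s\le t}X_s$ and $\psi(x,t)=\P(x+\un X_t<0)$, so that $\psi(x,\infty)=\psi(x)$. The time spent below zero up to $T$ is
\[
A_T=\int_0^T\1_{\{X_t<0\}}\,dt.
\]
Dassios \cite{Das} proved that for every L\'evy process issued from $0$ and $0<\zeta<T<\infty$, the quantile $\inf\{y:\int_0^T\1_{\{X_t\le y\}}dt>\zeta\}$ has the law of $\ov X_\zeta+\un X'_{T-\zeta}$, where $X'$ is an independent copy of $X$. Hence
\begin{equation}\label{das}
\P_x(A_T>\zeta)=\E\,\psi(x+\ov X_\zeta,T-\zeta).
\end{equation}
By monotone convergence this also holds for $T=\infty$.

A \emph{negative excursion} is a maximal open interval $(g,d)$ on which $X<0$. It is \emph{long} if $d-g>\zeta$. The event $\{\tau^\zeta<T\}$ occurs if and only if $X<0$ on some subinterval of $[0,T]$ of length greater than $\zeta$.

Suppose that $X_t\to\infty$ a.s. Then every negative excursion is finite, and $X_d\ge0$ by right-continuity. Moreover,
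\begin{equation}\label{p}
\E\,\psi(\ov X_\zeta)<1.
\end{equation}
Indeed, $\P(\ov X_\zeta>\epsilon)>0$ for some $\epsilon>0$, and $\psi(\epsilon)=1$ would give $\un X_\infty=-\infty$ by the strong Markov property. We use the potential measure and the first passage time
\[
\mathcal U(dy)=\int_0^\infty\P(X_t\in dy)\,dt,\qquad\tau_0^+=\inf\{t\ge0:X_t\ge0\}.
\]
For $x\in\R$ and Borel $B\subset[0,\infty)$ define
\begin{equation}\label{K}
K(x,B)=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_{(-\infty,0)}\P_y\big(\zeta<\tau_0^+\le\zeta+\epsilon,\ X_{\tau_0^+}\in B\big)\,\mathcal U(dy-x).
\end{equation}
The proof of Theorem \ref{T2} shows that the limit exists and is a bounded kernel. We write $Kf(x)=\int f(z)K(x,dz)$.

\section{Main representation}\label{sec:main}

\begin{Thm}\label{T1}
For every L\'evy process, every $x\in\R$ and all $0<\zeta<T\le\infty$,
\begin{equation}\label{main}
\frac1{96}\,\E\,\psi(x+\ov X_\zeta,T-\zeta)\ \le\ \P_x(\tau^\zeta<T)\ \le\ \E\,\psi(x+\ov X_\zeta,T-\zeta).
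\end{equation}
The statement becomes false if $96$ is replaced by a number smaller than $4$.
\end{Thm}

The theorem rests on the following inequality, proved in Section \ref{sec:rw}.

\begin{Prop}\label{P}
Let $a_1,\dots,a_n,y\in\R$, and let $S_0=0,S_1,\dots,S_n$ be the partial sums of the $a_i$ taken in uniformly random order. Let $A$ be the number of indices $j\in\{0,\dots,n\}$ with $S_j<y$, and $R$ the largest number of consecutive such indices. Then for every integer $r\ge1$,
\[
\P(A\ge r)\le96\,\P(R\ge r).
\]
\end{Prop}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\{\tau^\zeta<T\}\subset\{A_T>\zeta\}$, the upper bound follows from (\ref{das}). For the lower bound we may assume that $T<\infty$. Fix $\epsilon>0$ and $\zeta'>\zeta$. For $n=2^m$ put $\delta=T/n$ and $r_n=\lceil\zeta'/\delta\rceil$. Let $A^{(n)}$ be the number of $j\in\{0,\dots,n\}$ with $X_{j\delta}<-\epsilon$, and $R^{(n)}$ the longest run of such $j$. The increments are exchangeable, so Proposition \ref{P} gives
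\[
\P_x(A^{(n)}\ge r_n)\le96\,\P_x(R^{(n)}\ge r_n).
\]
By right-continuity and Fatou's lemma, $\liminf\delta A^{(n)}\ge\int_0^T\1_{\{X_t<-\epsilon\}}dt$.

If $R^{(n)}\ge r_n$ for infinitely many $n$, then a subsequence of the corresponding time intervals converges to an interval $[a,b]\subset[0,T]$ with $b-a\ge\zeta'$. We have $X<-\epsilon$ at every grid point in $(a,b)$, hence $X\le-\epsilon$ on $(a,b)$, and so $\tau^\zeta<T$. Therefore
\[
\P_x\Big(\int_0^T\1_{\{X_t<-\epsilon\}}dt>\zeta'\Big)\le96\,\P_x(\tau^\zeta<T).
\]
Let $\epsilon\downarrow0$ and $\zeta'\downarrow\zeta$, and use (\ref{das}). The last assertion is proved in Section \ref{sec:bm}.
\end{proof}

\begin{Rem}
The inequality $\P_x(A_T>\zeta)\le96\,\P_x(\tau^\zeta<T)$ used only right-continuous paths and exchangeable increments. It therefore also holds for L\'evy bridges and for risk processes with mixed Poisson arrivals.
\end{Rem}

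The exact value of $\Psi$ follows from a renewal argument combined with Euler's summation method.

\begin{Thm}\label{T2}
Let $X$ be a L\'evy process with $X_t\to\infty$ a.s. Choose any $p\in(0,1)$ with $p\ge\E\,\psi(\ov X_\zeta)$. Then $\Psi$ is the unique bounded measurable solution of $\Psi+K\Psi=K1$, and for all $x\in\R$,
\begin{equation}\label{series}
\Psi(x)=(1-p^2)\sum_{n=0}^\infty K\big(p^2I-(1-p^2)K\big)^n1(x).
\end{equation}
For each $\rho\in(1,1/p)$, the $n$th term has modulus at most $C\rho^{-n}\Psi(x)$, where $C$ depends only on $p$ and $\rho$. Moreover,
\begin{equation}\label{first}
(1-p)\,K1(x)\le\Psi(x)\le K1(x).
\end{equation}
As a function of the delay, $K=K_\zeta$ is non-increasing and right-continuous, and for $\theta>0$,
\begin{equation}\label{LT}
\int_0^\infty e^{-\theta\zeta}K_\zeta(x,B)\,d\zeta=\int_{(-\infty,0)}\E_y\big[e^{-\theta\tau_0^+};X_{\tau_0^+}\in B\big]\,\mathcal U(dy-x).
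\end{equation}
\end{Thm}

\begin{proof}
By the Markov property at fixed times, for measurable $f\ge0$,
\[
\int_{(-\infty,0)}\E_y\big[f(\tau_0^+);X_{\tau_0^+}\in B\big]\,\mathcal U(dy-x)=\E_x\sum_{(g,d)}\1_{\{X_d\in B\}}\int_0^{d-g}f(t)\,dt,
\]
where the sum runs over the negative excursions. Take $f=\epsilon^{-1}\1_{(\zeta,\zeta+\epsilon]}$. By monotone convergence, $K(x,B)$ is the expected number of long excursions that end in $B$. This gives monotonicity and right-continuity in $\zeta$, and the choice $f(t)=e^{-\theta t}$ gives (\ref{LT}).

Let $N$ be the number of long excursions, so that $\Psi(x)=\P_x(N\ge1)$. Their successive right endpoints are stopping times at which $X\ge0$, and $\Psi(z)\le\Psi(0)\le p$ for $z\ge0$ by (\ref{main}). The strong Markov property gives
\begin{equation}\label{geo}
\P_x(N\ge k)\le p^{k-1}\Psi(x),\qquad K^k1(x)=\E_x\binom Nk,\qquad k\ge1.
\end{equation}
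This proves (\ref{first}) and shows that $K$ is bounded. Let $Q(x,\cdot)$ be the defective law of the position at the end of the first long excursion. Then $K=\sum_{k\ge1}Q^k$, so $I+K$ has the inverse $I-Q$, and $\Psi=Q1=(I+K)^{-1}K1$.

To prove (\ref{series}), put
\[
\omega(t)=\frac{1-t}{1-p^2t},\qquad F(t)=1-\E_x\big[\omega(t)^N\big].
\]
Since $|1-p^2t|^2-p^2|1-t|^2=(1-p^2)(1-p^2|t|^2)$, we have $|\omega(t)|<1/p$ for complex $|t|<1/p$. By (\ref{geo}), $F$ is analytic in this disc, and $|F|\le C\Psi(x)$ on $|t|=\rho$. Also $F(1)=\Psi(x)$. For small $t$, with $v=1-\omega(t)$,
\[
F(t)=-\sum_{k\ge1}(-v)^kK^k1(x)=(1-p^2)\,tK\Big(I-t\big(p^2I-(1-p^2)K\big)\Big)^{-1}1(x).
\]
So (\ref{series}) is the Taylor series of $F$ evaluated at $1$, and Cauchy's inequalities bound its terms.
\end{proof}

\begin{Rem}
The kernel $K$ involves only the potential measure and the classical first passage law, so it is determined by the Wiener--Hopf factors. Since $\E\,\psi(\ov X_\zeta)\to0$ as $\zeta\to\infty$, the bound (\ref{first}) shows that $\Psi(x)\sim K1(x)$ for long delays, uniformly in $x$.
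\end{Rem}

\section{Longest run of a random walk}\label{sec:rw}

In this section we prove Proposition \ref{P}.

\subsection{Reductions and notation}

On $\{A\ge1\}$, condition on the first and the last index $j$ with $S_j<y$, and on the steps taken before the first and after the last. Since $S_n$ is not random, the remaining steps are still in uniform order, and they determine $A$ and $R$. So we may assume that $\max(0,S_n)<y$, and also that $n\ge1$ and $r\le n+1$.

For $J\subset\{1,\dots,n\}$ let $\sigma(J)=\sum_{i\in J}a_i$. By lowering $y$ slightly and then perturbing the $a_i$, we can arrange that $\sigma(J)\notin\{0,y\}$ for all $J\ne\emptyset$ without changing $\{J:\sigma(J)<y\}$. Put
\[
y'=S_n-y<0,\qquad k=r-1,\qquad s=n-k,\qquad\pi=\P(R\ge r).
\]
Then $\sigma(J)<y$ if and only if $\sigma(J^c)>y'$. Time reversal replaces $(a_i,y)$ by $(-a_i,-y')$ and preserves the laws of $A$ and $R$. We call it the \emph{mirror symmetry}. The four lemmas below hold for either sign of $S_n$, so their mirror images hold too.

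We count rearrangements in the commutative algebra $\R[\xi_1,\dots,\xi_n]/(\xi_1^2,\dots,\xi_n^2)$, which has the basis $\xi_J=\prod_{i\in J}\xi_i$. For $f=\sum f_J\xi_J$, put
\[
[f]_{<c}=\sum_{\sigma(J)<c}f_J\xi_J,\qquad\la f\ra=\frac{f_{\{1,\dots,n\}}}{n!},
\]
and define $[f]_{\le c}$, $[f]_{>c}$, etc.\ in the same way.

A \emph{word} is a sequence of distinct indices. Its \emph{path} is the sequence of partial sums of the corresponding $a_i$, starting at $0$. In sums, a word stands for its monomial. A product of sums of words thus counts concatenations without repeated indices, and $\la\cdot\ra$ turns a sum of words of length $n$ into a probability. Let
\begin{itemize}
\item $g_j=(\xi_1+\dots+\xi_n)^j$ be the sum of all words of length $j$;
\item $u_j$ be the sum of those whose path ends at its maximum;
\item $d_j$ be the sum of those whose path ends at its minimum.
\end{itemize}
Here $g_0=u_0=d_0=1$. By reversal, $u_j$ and $d_j$ are also the sums of the words whose path stays positive, respectively negative, after time $0$. For a formal variable $z$ put
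\[
G_z=\sum_jg_jz^j=(1-zg_1)^{-1},\qquad U_z=\sum_ju_jz^j,\qquad D_z=\sum_jd_jz^j.
\]
Cutting a path at its maximum gives $G_z=U_zD_z$.

We use a second variable $w$. For a polynomial $F$ in $z,w$, let $\la F\ra_s$ be $\la\cdot\ra$ applied to the coefficient of $z^sw^k$. We write $F\preceq F'$ if all real coefficients of $F'-F$ are non-negative. This relation is preserved under multiplication by any $F''\succeq0$.

For $h\ge0$, let $F_h$ be the generating polynomial, in $w$, of the words whose path exceeds $h$ for the first time at the last step. A word has at most one such prefix, so
\begin{equation}\label{stop}
F_hG_w\preceq G_w.
\end{equation}
The mirror symmetry exchanges $u$ with $d$, and $[\cdot]_{<y}$ with $[\cdot]_{>y'}$.

\subsection{Four lemmas}

The first lemma separates the constraints at the two ends of the path by an unconstrained middle piece. It comes from differentiating the Spitzer--Baxter identity, a device also used in \cite{AD}. Part (ii) is based on Wendel's identity for order statistics \cite{Wen}.

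\begin{Lem}\label{L1}
(i) If $t,t'\ge0$, $t+t'\le s$ and $m=n-t-t'$, then
\begin{align}
\sum_{i+j=m}\big\la[g_tu_i]_{<y}\,d_jg_{t'}\big\ra&\le\pi,\label{w1}\\
\sum_{i+j\le m}\big\la[g_tu_i]_{<y}\,g_{m-i-j}\,[d_jg_{t'}]_{>y'}\big\ra&\le(m+1)\pi.\label{w2}
\end{align}
(ii) We have $r\,\P(A\ge r)=\big\la G_w\,[D_zU_w]_{<y}\,[D_wU_z]_{>y'}\big\ra_s$.
\end{Lem}

\begin{proof}
We have $\log U_z+\log D_z=\sum_{l\ge1}g_lz^l/l$. The first logarithm involves only sets with positive sum, and the second only sets with negative sum. Separating them and differentiating gives
\[
iu_i=\sum_{l=1}^iu_{i-l}[g_l]_{>0},\qquad jd_j=\sum_{l=1}^jd_{j-l}[g_l]_{<0}.
\]
We claim that for all $f,f'$ and $m\ge0$,
\begin{equation}\label{prod}
(m+1)\sum_{i+j=m}\big\la[fu_i]_{<y}\,d_jf'\big\ra=\sum_{i+l+j=m}\big\la[fu_i]_{<y}\,g_l\,[d_jf']_{>y'}\big\ra.
\end{equation}
Write $m+1=1+i+j$ on the left. The summand $1$ gives the terms with $l=0$. The other two give
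\[
\sum_{i+l+j=m,\ l\ge1}\Big(\big\la\big[fu_i[g_l]_{>0}\big]_{<y}\,d_jf'\big\ra+\big\la[fu_i]_{<y}\,[g_l]_{<0}\,d_jf'\big\ra\Big).
\]
Let $I,L,J$ be the sets of indices used by $fu_i$, $g_l$ and $d_jf'$. They partition $\{1,\dots,n\}$. The first term requires $\sigma(L)>0$ and $\sigma(I\cup L)<y$. The second requires $\sigma(L)<0$ and $\sigma(I)<y$. Together they count, once each, the partitions with $\sigma(I)<y$ and $\sigma(I\cup L)<y$. The last condition is $\sigma(J)>y'$, which proves (\ref{prod}).

Cutting $(S_t,\dots,S_{n-t'})$ at its maximum shows that the sum in (\ref{w1}) is the probability that these $m+1\ge r$ values are all less than $y$. This gives (\ref{w1}), and (\ref{prod}) then gives (\ref{w2}).

For (ii) we use Sparre Andersen's theorem \cite[XII.8]{Fel}. It states that, among the orderings of given numbers, those with exactly $i$ positive partial sums are as many as those whose first maximum is at index $i$. Hence the words of length $i+l$ with exactly $i$ path values below the final one sum to $u_id_l$. Likewise, the words of length $j+l'$ with exactly $j$ path values below the initial one sum to $d_ju_{l'}$. Now $A\ge r$ if and only if the value with exactly $k$ smaller values is less than $y$. Cutting the path at this value gives
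\[
\P(A\ge r)=\sum_{l+l'=s}\ \sum_{i+j=k}\big\la[d_lu_i]_{<y}\,d_ju_{l'}\big\ra.
\]
It remains to apply (\ref{prod}) with $m=k$.
\end{proof}

Put
\[
\Gamma=[D_zU_w]_{\le0},\qquad\widetilde U=\sum_{i\ge1,\ j\ge0}u_{i+j}z^iw^j,\qquad\widetilde D=\sum_{i\ge1,\ j\ge0}d_{i+j}z^iw^j.
\]

\begin{Lem}\label{L2}
We have
\begin{align}
G_w\Gamma&=G_wG_z-D_z\widetilde U,\label{gam}\\
G_w[D_zU_w]_{<y}&\preceq G_wD_z\big([U_w]_{<y}+U_z\big).\label{sub}
\end{align}
\end{Lem}

\begin{proof}
Multiply $z-w=z/G_w-w/G_z$ by $D_zU_w$ to get
\[
(z-w)D_zU_w=zD_z/D_w-wU_w/U_z.
\]
Applying $[\cdot]_{\le0}$ gives $(z-w)\Gamma=zD_z/D_w-w$, so $(z-w)G_w\Gamma=zD_zU_w-wG_w$. On the other hand,
\[
(z-w)G_wG_z=zG_z-wG_w,\qquad(z-w)\widetilde U=z(U_z-U_w).
\]
Since $z-w$ is not a zero divisor, (\ref{gam}) follows.

For (\ref{sub}), split $[D_zU_w]_{<y}$ into $\Gamma$ and the terms with sum in $(0,y)$. By (\ref{gam}), $G_w\Gamma\preceq G_wD_zU_z$. In the other terms, fix the word of $D_z$ and let its sum be $-h$. The word of $U_w$ then has its sum in $(h,h+y)$. Cut it at its first passage above $h$. What remains ends at its maximum and has sum less than $y$. So these words sum to at most $F_h[U_w]_{<y}$, and (\ref{stop}) finishes the proof.
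\end{proof}

The next lemma is the key step. It is modelled on the inequality $\E\max_{j\le n}S_j^+\le2\,\E S_n^+$ for centred walks, due to Klass \cite{Kla} and extended by Choi and Klass \cite{CK}. Here a count of ladder points takes the place of the function $x^+$.

\begin{Lem}\label{L3}
With $\beta=[G_zU_w]_{\le0}$,
\begin{equation}\label{key}
G_wG_z^2\preceq2G_wD_z\beta+2G_zD_z\widetilde U.
\end{equation}
\end{Lem}

\begin{proof}
Write $G^-=[G_z]_{\le0}$. We prove the two inequalities
\begin{align}
G^-\Gamma&\preceq D_z\beta,\label{f1}\\
G_wG_z\Gamma&\preceq G_wG_zG^-+G_wD_z\beta.\label{f2}
\end{align}
Multiply the first by $G_w$, add the second and substitute (\ref{gam}). The term $G_wG_zG^-$ cancels, and we obtain
\[
G_wG_z^2\preceq2G_wD_z\beta+(G_z+G^-)D_z\widetilde U,
\]
which implies (\ref{key}).

\emph{Proof of (\ref{f1}).} Fix a word of $U_w$, with sum $h\ge0$. It suffices to show that
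\[
G^-[D_z]_{\le-h}\preceq D_z[G_z]_{\le-h}.
\]
Let $E_h$ be the generating polynomial, in $z$, of the words whose path first enters $(-\infty,-h]$ at its endpoint; thus $E_0=1$. Cutting at this entrance gives $[D_z]_{\le-h}=E_hD_z$ and $E_hG^-\preceq[G_z]_{\le-h}$, as required.

\emph{Proof of (\ref{f2}).} Fix a word of $D_z$, with sum $-h\le0$. Since $D_zU_z=G_z$, it suffices to show that
\begin{equation}\label{f3}
G_wG_z[U_w]_{\le h}\preceq G_wG_z[U_z]_{\le h}+G_wD_z[U_zU_w]_{\le h}.
\end{equation}
The coefficient of $z^iw^m$ on the left is $\sum_{j\le m}[u_j]_{\le h}\,g_{i+m-j}$. It counts the words of length $i+m$ with a marked time $j\le m$ at which the path is at its running maximum and at most $h$. Those with $j\le i$ are counted by the first term on the right.

If $j>i$, cut the first $i$ letters at their maximum. This gives a word of $U_z$, with sum $a$, followed by a word of $D_z$, with sum $-b$. Next comes a word of $F_b$, which takes the path above $a$ no later than at time $j$. The letters from there up to time $j$ form a word of $[U_w]_{\le h-a}$, and the rest is a word of $G_w$. By (\ref{stop}), the factor $F_b$ may be dropped. Summing over the first two words gives the second term in (\ref{f3}).
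\end{proof}

\begin{Lem}\label{L4}
For $0\le t\le s$, let $b_t=z^t[g_tU_w]_{<y}$. Then
\[
\la G_wG_z^2D_zb_t\ra_s\le2(s-t+1)(n+1)\pi.
\]
\end{Lem}

\begin{proof}
Multiply the mirror image of (\ref{key}) by $D_zb_t$. As $y'<0$, this gives
\[
G_wG_z^2D_zb_t\preceq2G_wG_zb_t[D_wG_z]_{>y'}+2G_z^2b_t\widetilde D.
\]
By (\ref{w2}),
\begin{align*}
\big\la G_wG_zb_t[D_wG_z]_{>y'}\big\ra_s
&=\sum_{t'=0}^{s-t}\ \sum_{i+j\le k}\big\la[g_tu_i]_{<y}\,g_{n-t-t'-i-j}\,[d_jg_{t'}]_{>y'}\big\ra\\
&\le\sum_{t'=0}^{s-t}(n+1-t')\pi.
\end{align*}
By (\ref{w1}),
\[
\la G_z^2b_t\widetilde D\ra_s=\sum_{t'=0}^{s-t-1}(t'+1)\sum_{i\le k}\big\la[g_tu_i]_{<y}\,d_{n-t-t'-i}\,g_{t'}\big\ra\le\sum_{t'=0}^{s-t}t'\pi.
\]
Adding the two bounds proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

\emph{Step 1: an upper bound for $\P(A\ge r)$.} Put $v=[U_w]_{<y}=b_0$ and $v'=[D_w]_{>y'}$. By Lemma \ref{L1}(ii), (\ref{sub}) and its mirror image,
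\[
r\,\P(A\ge r)\le\big\la G_wG_z(v+U_z)(v'+D_z)\big\ra_s.
\]
We expand the product. By (\ref{w2}) with $t=t'=0$, we have $\la G_wG_zvv'\ra_s\le(n+1)\pi$. Also $\la G_wG_z^2\ra_s=s+1$.

For the mixed terms, note that $d_{j+1}\preceq d_jg_1$, so every coefficient of $d_jg_{s-j}$ is non-increasing in $j$. Chebyshev's sum inequality gives
\[
\sum_{j=0}^s(s-j+1)\,d_jg_{s-j}\succeq\frac{s+2}2\sum_{j=0}^sd_jg_{s-j}.
\]
The two sums are the coefficients of $z^s$ in $G_z^2D_z$ and in $G_zD_z$. Hence Lemma \ref{L4} with $t=0$ gives $\la G_wG_zD_zv\ra_s\le4(n+1)\pi$. By symmetry the same bound holds for $\la G_wG_zU_zv'\ra_s$. Altogether,
\begin{equation}\label{I}
r\,\P(A\ge r)\le9(n+1)\pi+s+1.
\end{equation}

\emph{Step 2: a lower bound for $\pi$.} By the mirror symmetry we may assume that $S_n<0$. Multiply (\ref{key}) by $G_z^2$, and use $\beta\preceq\sum_{t\ge0}z^t[g_tU_w]_{<y}$ and Lemma \ref{L4}. This gives
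\begin{equation}\label{IIa}
\binom{s+3}3=\la G_wG_z^4\ra_s\le4\binom{s+2}2(n+1)\pi+2\la G_z^3D_z\widetilde U\ra_s.
\end{equation}
Here
\[
\la G_z^3D_z\widetilde U\ra_s=\sum_{t=0}^{s-1}\binom{t+2}2q_t,\qquad q_t=\sum_{l<s-t}\la d_lu_{n-t-l}g_t\ra,
\]
and $q_t$ is the probability that the minimum of $S_0,\dots,S_{n-t}$ occurs before time $s-t$.

To bound $q_t$, extend the steps periodically to $\mathbb Z$, and let $m$ minimize the periodic sequence $S_j-jS_n/n$. Since $S_n<0$, we have $S_m<S_j$ for all $j<m$. So the cyclic shift starting at $a$ avoids the above event whenever $s-t\le m-a\le n-t$. This accounts for $n-s+1$ of the $n$ shifts. Hence $q_t\le(s-1)/n\le s/(n+1)$, and (\ref{IIa}) yields
\begin{equation}\label{II}
(s+3)\Big(1-\frac{2s}{n+1}\Big)\le12(n+1)\pi.
\end{equation}

\emph{Step 3: conclusion.} If $s\le(n+1)/4$, then (\ref{II}) gives $s+1\le24(n+1)\pi$. Since $r\ge\frac34(n+1)$, the bound (\ref{I}) gives $\P(A\ge r)\le44\pi$.

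If $s>(n+1)/4$, apply (\ref{II}) with $s_0=\lfloor(n+1)/4\rfloor$ in place of $s$. We get
\[
\pi\ge\P(R\ge n+1-s_0)\ge\frac{s_0+3}{24(n+1)}\ge\frac1{96}\ge\frac{\P(A\ge r)}{96}.
\]
This proves the proposition.\qed

\section{Cram\'er's estimate and convolution-equivalent case}\label{sec:asy}

In this section $X_t\to\infty$ a.s. We assume that $\psi>0$ and that for some $\alpha\ge0$,
\begin{equation}\label{La}
\lim_{x\to\infty}\psi(x+u)/\psi(x)=e^{-\alpha u},\qquad u\ge0.
\end{equation}
This covers both classical regimes, with jumps of either sign. In the Cram\'er case $X$ is non-lattice, $\E e^{-\alpha X_1}=1$ for some $\alpha>0$, and $\E|X_1|e^{-\alpha X_1}<\infty$. Then $e^{\alpha x}\psi(x)$ has a positive finite limit \cite{BD}. In the convolution-equivalent case of \cite{KKM}, $\psi$ is asymptotically proportional to a tail from the class $\mathcal S^{(\alpha)}$, and non-lattice tails in this class satisfy (\ref{La}) by definition.

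\begin{Thm}\label{T3}
Under (\ref{La}) the limit $c(\zeta)=\lim_{x\to\infty}\Psi(x)/\psi(x)$ exists, and
\[
\tfrac1{96}\,\E e^{-\alpha\ov X_\zeta}\le c(\zeta)\le\E e^{-\alpha\ov X_\zeta}.
\]
If $\alpha=0$, then $c(\zeta)=1$. In the Cram\'er case there is a constant $c_0>0$, not depending on $\zeta$, such that
\begin{equation}\label{lund}
c_0\,e^{-\alpha x}\,\E e^{-\alpha\ov X_\zeta}\le\Psi(x)\le e^{-\alpha x}\,\E e^{-\alpha\ov X_\zeta}\qquad\text{for all }x\ge0,\ \zeta>0.
\end{equation}
\end{Thm}

\begin{proof}
Let $\nu_x$ be the law under $\P_x$ of the deficit at classical ruin, given that ruin occurs. The strong Markov property at the first passage below $u>0$ gives
\begin{equation}\label{under}
\frac{\psi(x+u)}{\psi(x)}=\int\psi(u-z)\,\nu_x(dz),\qquad\frac{\Psi(x+u)}{\psi(x)}=\int\Psi(u-z)\,\nu_x(dz).
\end{equation}
Let $\nu$ be a weak limit point of $\nu_x$ on $[0,\infty]$ as $x\to\infty$. By the first identity and (\ref{La}), the convolution of $\nu$ with the law of $-\un X_\infty$ is exponential with parameter $\alpha$, or is $\delta_\infty$ if $\alpha=0$. Taking Laplace transforms shows that $\nu$ is unique. So $\nu_x\to\nu$, and $\nu=\delta_\infty$ if $\alpha=0$.

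The function $\Psi$ is monotone and tends to $1$ at $-\infty$. For all but countably many $u>0$, the function $z\mapsto\Psi(u-z)$ is therefore $\nu$-a.e.\ continuous. For such $u$, the second identity in (\ref{under}) gives
\[
c(\zeta)=e^{\alpha u}\int\Psi(u-z)\,\nu(dz),
\]
which equals $1$ if $\alpha=0$. The bounds on $c(\zeta)$ follow from (\ref{main}) by dominated convergence.

In the Cram\'er case, $e^{\alpha x}\psi(x)$ is bounded away from $0$ on $[0,\infty)$, and it is at most $1$ by Lundberg's inequality. So (\ref{main}) gives (\ref{lund}).
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Spectrally negative process}\label{sec:sn}

Suppose that $X$ is spectrally negative with $\mu=\E X_1>0$, and let $x\ge0$. Let $W$ be the scale function and $\Phi$ the right inverse of the Laplace exponent. We use the following standard facts; see \cite[Chapter 8]{Kyp} and \cite[Section 2]{LCP}. We have $\psi=1-\mu W$. For $z>0$, the measure $\mathcal U$ has density $\psi(z)/\mu$ at $-z$, and $\E_{-z}e^{-\theta\tau_0^+}=e^{-\Phi(\theta)z}$. Finally, $\E[X_\zeta^+W(X_\zeta)]=\zeta$, and by Kendall's identity
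\[
\int_0^\infty e^{-\theta\zeta}\,\frac z\zeta\,\P(X_\zeta\in dz)\,d\zeta=e^{-\Phi(\theta)z}\,dz,\qquad z>0.
\]
Inverting (\ref{LT}) gives $K(x,\cdot)=h(x)\delta_0$, where
\[
h(x)=\frac{\E[X_\zeta^+\,\psi(x+X_\zeta)]}{\mu\zeta},\qquad1+h(0)=\frac{\E X_\zeta^+}{\mu\zeta}.
\]
The series (\ref{series}) is geometric with sum $h(x)/(1+h(0))$, which is (\ref{lcp}).

\subsection{Hyperexponential gains and arbitrary claims}

Suppose that $X_t\to\infty$ and that the L\'evy measure has density $\sum_{i=1}^m\lambda_ie^{-\beta_iz}$ on $(0,\infty)$, where $\lambda_i,\beta_i>0$. On $(-\infty,0)$ it is arbitrary. Let $\nu_0=\delta_0$, and let $\nu_i$ be the exponential law with parameter $\beta_i$. Given that zero is crossed by a jump of type $i$, the overshoot has law $\nu_i$ and is independent of $\tau_0^+$. Hence
\[
K(x,\cdot)=\sum_{i=0}^mh_i(x)\nu_i,
\]
where $h_i(x)$ is (\ref{K}) with $\{X_{\tau_0^+}\in B\}$ replaced by the event of a crossing of type $i$. Type $0$ means that there is no overshoot. With $H_{ij}=\int h_j\,d\nu_i$, the equation $\Psi=K(1-\Psi)$ gives the closed form
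\[
\Psi(x)=\big(h_0(x),\dots,h_m(x)\big)\,(I+H)^{-1}(1,\dots,1)^\top.
\]
The matrix is invertible. Indeed, if $(I+H)c=0$, then $f=\sum c_jh_j$ satisfies $\int f\,d\nu_i=-c_i$ and $(I+K)f=0$. So $f=0$ and $c=0$.

\subsection{Brownian motion with drift}\label{sec:bm}

Let $X_t=t+B_t$ and $x=0$. By Section \ref{sec:sn}, as $\zeta\to\infty$,
\[
\Psi(0)=\frac{\E X_\zeta^-}{\E X_\zeta^+}\sim\frac{e^{-\zeta/2}}{\sqrt{2\pi}\,\zeta^{3/2}}.
\]
The last zero of $X$ has density $(2\pi t)^{-1/2}e^{-t/2}$. Given that it equals $t$, the path on $[0,t]$ is a Brownian bridge, so $A_\infty$ is uniform on $[0,t]$. Therefore
\[
\E\,\psi(\ov X_\zeta)=\P(A_\infty>\zeta)=\int_\zeta^\infty\frac{t-\zeta}t\,\frac{e^{-t/2}}{\sqrt{2\pi t}}\,dt\sim\frac{4e^{-\zeta/2}}{\sqrt{2\pi}\,\zeta^{3/2}}.
\]
The ratio tends to $4$, which proves the last assertion of Theorem \ref{T1}. As $\zeta\downarrow0$ both probabilities tend to $1$, so the constant $1$ in the upper bound of (\ref{main}) is optimal.

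\subsection{Poisson process with negative drift}\label{sec:counter}

Let $X_t=N_t-t$, where $N$ is a Poisson process with rate $\lambda>1$, and let $\zeta=1/2$. We show that no random variable $Z$ satisfies $\Psi(x)=\E\,\psi(x+Z)$ for all $x\in\R$.

There are no downward jumps, so for some $\gamma>0$ we have $\psi(x)=\min(1,e^{-\gamma x})$, and $\Psi(x)=\Psi(0)e^{-\gamma x}$ for $x\ge0$. Also $\Psi(0)<1$ by (\ref{p}) and (\ref{main}). The function $\psi$ is Lipschitz, and its right derivative never exceeds its left derivative. By dominated convergence, the same is true of $x\mapsto\E\,\psi(x+Z)$.

For $x\in[-\frac12,0)$, conditioning on the first jump gives $\Psi(x)=f(x)$, where $f$ is the smooth function
\[
f(x)=e^{-\lambda/2}+\Psi(0)\int_0^{1/2}\lambda e^{-\lambda t}e^{-\gamma(x+1-t)}\,dt.
\]
For $x=-\frac12-\epsilon$, a first jump during $(\frac12-\epsilon,\frac12)$ leaves the process negative, and Parisian ruin then follows with probability $1-O(\epsilon)$. Hence
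\[
\Psi(-\tfrac12-\epsilon)=f(-\tfrac12-\epsilon)+\epsilon\lambda e^{-\lambda/2}\big(1-\Psi(0)\big)+o(\epsilon).
\]
At $-\frac12$ the right derivative of $\Psi$ is thus strictly larger than the left one, and no such $Z$ exists.

\end{document}
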